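\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\e}{\varepsilon}
\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\title{\Large\bf On the Yamabe equation\\ along the leaves of a lamination}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
By a theorem of Candel, the Poincar\'e metrics of the leaves of a compact lamination by hyperbolic surfaces vary continuously. We extend this theorem to leaves of any dimension $n\ge3$: a leafwise conformal class contains a metric of constant negative scalar curvature if and only if each leaf does. For linear foliations of tori with dense leaves we solve the leafwise Yamabe problem in every conformal class. Thus every smooth quasi-periodic metric on $\R^n$ is conformal to a quasi-periodic metric of constant scalar curvature, which is unique up to scaling. No arithmetic condition on the frequencies is required.

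\medskip\noindent{\bf MSC classification:} 53C18, 53C12, 35J60, 53C27.
\end{abstract}

\section{Introduction}

In \cite{Ca}, A. Candel studied the following question: when can the leaves of a compact lamination by surfaces be uniformized simultaneously, by a conformal factor which is continuous on the whole space? In higher dimensions the role of the Uniformization Theorem is played by the solution of the Yamabe problem (see \cite{LP}), and the question becomes one about scalar curvature.

Let $X$ be a compact metrizable lamination whose leaves have dimension $n\ge3$ and no boundary. A function or tensor is of class $C^\infty_\ell$ if all its derivatives along the leaves exist and are continuous on $X$. Given a leafwise metric $g$ of this class, we look for a metric $u^{4/(n-2)}g$ of constant scalar curvature. After scaling, this amounts to solving
\begin{equation}\tag{$P_\kappa$}
L_gu=\kappa u^p,\qquad u>0,\qquad u\in C^\infty_\ell(X),
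\end{equation}
for some $\kappa\in\{-1,0,1\}$, where
\[
L_g=-\Delta_g+c_nR_g,\qquad c_n=\frac{n-2}{4(n-1)},\qquad p=\frac{n+2}{n-2},
\]
and $\Delta_g$, $R_g$ are the Laplacian and the scalar curvature of the leaves. At most one value of $\kappa$ can occur, as one sees at the extrema of the quotient of two solutions. The equation contains no transverse derivatives, so elliptic estimates give no compactness in $C^0(X)$.

For surfaces much is known. Extending work of Verjovsky \cite{Ve}, Candel proved that if every leaf is conformally covered by the disk, then the metric of curvature $-1$ is of class $C^\infty_\ell$. Other proofs are in \cite{AS,MV}. Ghys \cite{Gh} showed that the corresponding statement for parabolic leaves is false in general. For linear foliations of tori it is true, by a theorem of Glutsyuk \cite{Gl}.

For $n\ge3$, the foliated Yamabe problems treated so far concern the transverse scalar curvature \cite{WZ}, the mixed scalar curvature \cite{RZ}, or conformal factors which are constant on the leaves \cite{CFP}. On a single open manifold, Aviles and McOwen \cite{AM} found complete metrics of constant negative scalar curvature under sign conditions on the curvature near infinity, while Jin \cite{Ji} showed that complete solutions need not exist. We know of no earlier treatment of $(P_\kappa)$ with noncompact leaves and no sign assumption on $R_g$.

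We begin with a necessary and sufficient condition for the solvability of $(P_{-1})$. Write $M_x$ for the universal cover of the leaf through $x$, with the lifted metric.

\begin{thm}\label{t1}
The following statements are equivalent.
\begin{itemize}
\item[\rm(a)] Problem $(P_{-1})$ has a solution.
\item[\rm(b)] Every $M_x$ carries a conformal metric of constant negative scalar curvature, complete or not.
\item[\rm(c)] No $M_x$ carries a complete conformal metric of nonnegative scalar curvature.
\end{itemize}
When they hold, the solution of $(P_{-1})$ is unique.
\end{thm}

For $n=2$, both (b) and (c) say that all leaves are hyperbolic, which is Candel's hypothesis. They cannot be replaced by the negativity of the bottom of the spectrum of $L_g$ on $M_x$, since $L_g\ge 1/4$ on hyperbolic space.

When the leaves are the orbits of an action of $\R^n$, as for tiling spaces and toral solenoids, the only obstruction is the one met in dimension two.

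\begin{thm}\label{t2}
Suppose that the leaves of $X$ are the orbits of a continuous locally free action of $\R^n$, with the induced smooth structure. For every $g$ exactly one of the following holds:
\begin{itemize}
\item[\rm(i)] problem $(P_{-1})$ has a solution;
\item[\rm(ii)] some $M_x$ is conformally diffeomorphic to Euclidean space.
\end{itemize}
\end{thm}

Now let $A:\R^n\to\R^N$ be an injective linear map whose image is dense in $\T^N=\R^N/\mathbb Z^N$. A smooth map $g$ from $\T^N$ to the positive definite $n\times n$ matrices is a leafwise metric for the action $\theta\mapsto\theta+Ax$. On each leaf it gives a quasi-periodic metric $g_{ij}(\theta+Ax)\,dx^idx^j$. Here the Yamabe problem can always be solved.

\begin{thm}\label{t3}
For every such $A$ and $g$ there is a positive $u\in C^\infty_\ell(\T^N)$, unique up to a constant factor, such that $u^{4/(n-2)}g$ has constant scalar curvature. Either this constant is negative and $u\in C^\infty(\T^N)$, or $u^{4/(n-2)}g$ is flat and $u$ is H\"older continuous on $\T^N$.
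\end{thm}

The absence of a Diophantine or smallness assumption deserves a comment. Problem $(P_0)$ asks for a quasi-periodic ground state of a quasi-periodic Schr\"odinger operator, and for general potentials there is none \cite{SS}. The proof therefore has to use the geometric origin of the potential. Theorem \ref{t3} and the maximum principle also show that a quasi-periodic metric with $R_g\ge0$ is flat. For $N=n$ this is the torus theorem of Schoen--Yau \cite{SY} and Gromov--Lawson \cite{GL}.

Some hypothesis on the lamination is needed in Theorem \ref{t3}. Foliate the Hopf manifold $(\R^n\times\R\setminus\{0\})/\big((y,t)\sim(2y,2t)\big)$ by the hyperplanes $t=\rm const$, and let $g=v^{4/(n-2)}|dy|^2$ with $v=(|y|^2+t^2)^{-(n-2)/4}$. Since $\Delta_yv<0$, we have $R_g>0$, so only $\kappa=1$ can occur. A solution $u$ would give a solution $uv\ge c(1+|y|)^{-(n-2)/2}$ of $-\Delta w=w^p$ on the leaf $t=1$. But all positive entire solutions decay like $|y|^{2-n}$ \cite{CGS}. We do not give a criterion for the solvability of $(P_1)$.

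The paper has three further sections. Section 2 contains a blow-up analysis for a perturbed equation, which takes the place of Brody's lemma in the case of surfaces and yields Theorem \ref{t1}. In section 3 we use a parallel spinor and a Chern--Simons form to produce a flat leaf, and deduce Theorem \ref{t2}. In section 4 we obtain the transverse continuity of the flat metric from estimates for quasiconformal maps, and prove Theorem \ref{t3}. Known results and two auxiliary lemmas are gathered in the Appendix.

\section{Blow-up analysis along the leaves}

Since $X$ is compact, the manifolds $M_x$ are complete. Their injectivity radii are bounded below, and their curvatures are bounded with all derivatives, uniformly in $x$. Local elliptic estimates thus hold with uniform constants. Unless otherwise indicated, $c$, $C$, $C_k$ are positive constants depending only on $(X,g)$ and on the order $k$.

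We call a positive function $v$ on $M_x$ \emph{tame} if $\nabla^k\log v$ is bounded for each $k\ge1$. If $v$ is tame and $\inf v>0$, then $\tilde g=v^{4/(n-2)}g$ is complete and has bounded curvature. Recall that
\begin{equation}\label{cov}
L_{\tilde g}w=v^{-p}L_g(vw),\qquad c_nR_{\tilde g}=v^{-p}L_gv.
\end{equation}
For $0\le\e\le1$ we consider on $M_x$ the equation
\begin{equation}\label{Ee}
L_gu+u^p=\e,\qquad u\ge0.
\end{equation}
The first lemma adapts the maximal solutions of Loewner and Nirenberg \cite{LN}.

\begin{lem}\label{l:max}
Every $C^2$ subsolution of \eqref{Ee} is bounded by $C$. There is a solution $U_\e$ which lies above all subsolutions, and it descends to a function on $X$. Moreover $U_\e\ge c\e$, $U_\e\downarrow U_0$ as $\e\downarrow0$, and
\begin{equation}\label{tame}
|\nabla^k\log U_\e|\le C_k\qquad(k\ge1,\ \e>0).
\end{equation}
Estimate \eqref{tame} also holds for every positive solution with $\e=0$.
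\end{lem}

\begin{proof}
The upper bound is the Keller--Osserman estimate. It follows by evaluating the differential inequality at a maximum point of $(r^2-|y|^2)^{2/(p-1)}u$ in a coordinate ball $\{|y|<r\}$ of fixed size.

Let $\Lambda$ be a constant supersolution exceeding this bound, and exhaust $M_x$ by smooth relatively compact domains $\Omega_k$. Monotone iteration starting from $\Lambda$, with boundary value $\Lambda$, gives a solution $u_k$ in $\Omega_k$. It lies above every subsolution in $\overline\Omega_k$ with values in $[0,\Lambda]$. In particular $u_{k+1}\le u_k$, and $U_\e=\lim u_k$ has the required property. By maximality it is invariant under deck transformations.

For small $c$ the constant $c\e$ is a subsolution, and so is $U_{\e'}$ for $\e'<\e$. Hence $U_\e\ge c\e$, and $U_\e$ decreases to a solution with $\e=0$. This limit is at least $U_0$, so it equals $U_0$.

Finally, $U_\e$ solves a linear equation with the uniformly bounded potential $c_nR_g+U_\e^{p-1}-\e/U_\e$. By the Harnack inequality, $v=U_\e/U_\e(y)$ lies between two positive constants on $B(y,1)$. Schauder estimates for $L_gv+U_\e(y)^{p-1}v^p=\e/U_\e(y)$ give \eqref{tame}. The same argument applies to positive solutions with $\e=0$.
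\end{proof}

Next we need a Schwarz lemma in the manner of Yau \cite{Y1}.

\begin{lem}\label{l:schwarz}
Let $\mu\in\{0,1\}$, and let $v$ be tame on $M_x$ with $\inf v>0$ and $L_gv\ge-\mu v^p$. Then every solution $u$ of \eqref{Ee} with $\e=0$ satisfies $u\le\mu v$.
\end{lem}

\begin{proof}
The function $w=u/v$ is bounded. By \eqref{cov} it satisfies $\Delta_{\tilde g}w\ge w^p-\mu w$, where $\tilde g=v^{4/(n-2)}g$. Theorem \ref{a:OY} shows that $s=\sup w$ satisfies $s^p\le\mu s$. Hence $s\le\mu$.
\end{proof}

The main result of this section is the following alternative.

\begin{pro}\label{p:alt}
Either $U_0$ solves $(P_{-1})$, or on some $M_x$ there is a tame function $\psi\ge1$ with $L_g\psi\ge0$.
\end{pro}

\begin{proof}
Set $m_\e=\inf_XU_\e\ge c\e$ and $m=\lim_{\e\to0}m_\e$.

\smallskip\noindent{\bf Case 1:} $m>0$. Then $U_0\ge m$. Let $x_i\to x$, and let $j_i$ be the maps of Lemma \ref{a:lift}. Every subsequence of $U_0\circ j_i$ has a further subsequence converging in $C^\infty_{\rm loc}(M_x)$ to a solution $v\ge m$ of $L_gv+v^p=0$. We have $v\le U_0$ by maximality and $U_0\le v$ by Lemma \ref{l:schwarz}. Therefore $U_0(x_i)\to U_0(x)$, and $U_0$ is continuous. Its leafwise derivatives of each order are uniformly bounded, so they are continuous too, by interpolation in flow boxes.

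\smallskip\noindent{\bf Case 2:} $m=0$. Choose $\e_i\to0$ and points $x_i\to x$ with $U_{\e_i}(x_i)\le2m_{\e_i}$. The functions $\psi_i=m_{\e_i}^{-1}\,U_{\e_i}\circ j_i$ are at least $1$, are at most $2$ at the base point, and solve
\[
L_{j_i^*g}\,\psi_i+m_{\e_i}^{p-1}\psi_i^p=\e_i/m_{\e_i}\in[0,1/c].
\]
By \eqref{tame}, a subsequence converges in $C^\infty_{\rm loc}(M_x)$ to a tame function $\psi\ge1$ for which $L_g\psi$ is a nonnegative constant.
\end{proof}

\begin{lem}\label{l:inc}
If $(P_{-1})$ has a solution, then no conformal metric of nonnegative scalar curvature on any $M_x$ is complete.
\end{lem}

\begin{proof}
After a conformal change we have $L_g=-\Delta_g-1$. The metric in question is $\tilde g=\psi^{4/(n-2)}g$, with $\psi>0$ and $-\Delta_g\psi\ge\psi$. Fix a small $r>0$. For $y\in M_x$, let $\zeta$ solve $-\Delta_g\zeta=1$ in $B(y,r)$ with zero boundary values. Then $\zeta(y)\ge c$, and the maximum principle gives
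\[
\psi(y)\ge(1+\zeta(y))\min_{\overline B(y,r)}\psi .
\]
We can thus find $\tau<1$ and points $y_k$ with $d(y_k,y_{k+1})\le r$ and $\psi(y_k)\le\tau^k\psi(y_0)$. These points leave every compact set.

Let $s=2/(n-2)$. Since $s<n/(n-2)$, the weak Harnack inequality for superharmonic functions \cite[Theorem 8.18]{GT} gives
\[
\int_{B(y_k,4r)}\psi^s\le C\psi(y_k)^s.
\]
Choose $z_k\in B(y_k,r)$ independently and uniformly at random, and join $z_k$ to $z_{k+1}$ by a minimizing $g$-geodesic $\gamma_k$. By the segment inequality \cite[Theorem 2.11]{CC}, the expectation of $\int_{\gamma_k}\psi^s$ is at most $C\int_{B(y_k,4r)}\psi^s$. These bounds are summable, and $\int_{\gamma_k}\psi^s$ is the $\tilde g$-length of $\gamma_k$. So almost every choice gives a divergent path of finite $\tilde g$-length.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t1}]
Clearly (a) implies (b), and (a) implies (c) by Lemma \ref{l:inc}. If (a) fails, Proposition \ref{p:alt} provides a function $\psi$ on some $M_x$. The metric $\psi^{4/(n-2)}g$ violates (c), and Lemma \ref{l:schwarz} with $\mu=0$ shows that (b) fails on $M_x$. Uniqueness follows from Lemma \ref{l:schwarz} with $\mu=1$.
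\end{proof}

\section{Ruling out non flat limits}

In this section $\R^n$ acts on $X$ as in Theorem \ref{t2}. We denote points of $X$ by $\theta$ and points of $\R^n$ by $x,y$. The orbit map identifies $M_\theta$ with $(\R^n,g_\theta)$. The metrics $g_\theta$ are uniformly equivalent to the Euclidean one, have uniformly bounded derivatives, and depend continuously on $\theta$ in $C^\infty_{\rm loc}$. Moving $\theta$ along its orbit translates $g_\theta$. A minimal set is a nonempty closed invariant set in which every orbit is dense.

\begin{pro}\label{p:flat}
Suppose that $(P_{-1})$ has no solution. Then there is a minimal set $Y\subset X$ with the following property. For every $\theta\in Y$ there is a unique positive function $\rho_\theta$ on $\R^n$ such that $\rho_\theta(0)=1$ and $\rho_\theta^2g_\theta$ is flat. It satisfies $|\nabla^k\log\rho_\theta|\le C_k$ for $k\ge1$, and $\rho_\theta^2g_\theta=f_\theta^*|dx|^2$ for an orientation preserving diffeomorphism $f_\theta$ of $\R^n$.
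\end{pro}

We first choose $Y$. By Proposition \ref{p:alt}, $L_{g_\theta}$ has a positive supersolution for some $\theta$, and consequently
\begin{equation}\label{nonneg}
\int_{\R^n}\big(|\nabla f|^2+c_nR_{g_\theta}f^2\big)\,dv_{g_\theta}\ge0\qquad\text{for all }f\in C^\infty_c(\R^n).
\end{equation}
The set of all $\theta$ satisfying \eqref{nonneg} is closed and invariant, and we let $Y$ be a minimal subset of it. The proof now proceeds in three lemmas.

\begin{lem}\label{l:almost}
Let $\theta\in Y$ and $0<\e\le1$. There is a function $\rho$ on $\R^n$ with $c\le\rho\le C(\e)$ and $|\nabla^k\log\rho|\le C_k$ for $k\ge1$, such that $\hat g=\rho^2g_\theta$ satisfies $R_{\hat g}\ge-C\e\rho^{-2}$.
\end{lem}

\begin{proof}
By \eqref{nonneg}, the equation $(L_{g_\theta}+\e)\psi_R=1$ has a solution $\psi_R\ge0$ in $H^1_0(B(0,R))$. Let $\eta=e^{-\delta|x-y|}$, with $\delta$ so small that $|\nabla\eta|^2\le\e\eta^2/2$. Testing the equation with $\eta^2\psi_R$ and applying \eqref{nonneg} to $\eta\psi_R$, we get
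\[
\frac\e2\int\eta^2\psi_R^2\le\int\eta^2\psi_R .
\]
Hence $\int\eta^2\psi_R^2\le4\e^{-2}\int\eta^2$, uniformly in $y$ and $R$. Letting $R\to\infty$ and using local estimates, we obtain a bounded solution $\psi\ge0$ of $(L_{g_\theta}+\e)\psi=1$ on $\R^n$.

Since $(-\Delta+C)\psi\ge1$, comparison on unit balls gives $\psi\ge c$. The potential $c_nR+\e-1/\psi$ is thus bounded independently of $\e$, and the bounds on $\nabla^k\log\psi$ follow as in Lemma \ref{l:max}. By \eqref{cov}, $\rho=\psi^{2/(n-2)}$ has the stated properties.
\end{proof}

We use a concrete model of the spinor bundle. On $V=\Lambda\R^n$ set $\gamma_i=e_i\wedge{}-\iota_{e_i}$. These operators are skew and satisfy $\gamma_i\gamma_j+\gamma_j\gamma_i=-2\delta_{ij}$. A metric $\hat g$ on $\R^n$ has the orthonormal frame $E_i=\hat g^{-1/2}e_i$. On maps $\varphi:\R^n\to V$, its spin connection and its Dirac operator are
\[
\hat\nabla_Z\varphi=Z\varphi+\frac14\sum_{i,j}\hat g(\nabla^{\hat g}_ZE_i,E_j)\gamma_i\gamma_j\varphi,\qquad D=\sum_i\gamma_i\hat\nabla_{E_i}.
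\]
The Lichnerowicz formula reads $D^2=\hat\nabla^*\hat\nabla+R_{\hat g}/4$; see \cite{LM}. If $\hat g=\rho^2g_\theta$, the coefficients of $\hat\nabla_{\partial_k}$ depend on $\rho$ only through $\nabla\log\rho$.

\begin{lem}\label{l:spinor}
There are $\theta\in Y$ and a positive function $\rho$ of at most polynomial growth, with $|\nabla^k\log\rho|\le C_k$ for $k\ge1$, such that $\rho^2g_\theta$ has a nonzero parallel spinor.
\end{lem}

\begin{proof}
Fix $\theta_0\in Y$, and let $\rho$, $\hat g$ be given by Lemma \ref{l:almost} for $\theta_0$ and $\e$. As $\rho$ is bounded, Lemma \ref{a:dirac} gives a nonzero $\varphi\in H^1$ with
\[
\int|D\varphi|^2dv_{\hat g}\le\e\int\rho^{-2}|\varphi|^2dv_{\hat g}.
\]
Put
\[
F=\rho^{n-2}\Big(|\varphi|^2+\e^{-1}\sum_k|\hat\nabla_{\partial_k}\varphi|^2\Big).
\]
The Lichnerowicz formula and the bound on $R_{\hat g}$ yield $\int F\,dx\le C\int\rho^{n-2}|\varphi|^2dx$, with $C$ independent of $\e$. Hence there is a point $y$ such that
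\begin{equation}\label{select}
\int_{\R^n}\frac{F(x)\,dx}{(1+|x-y|)^{n+1}}\le C\int_{B(y,1)}\rho^{n-2}|\varphi|^2dx,
\end{equation}
because this inequality holds after integration in $y$. The left side is positive, so the right side is too.

Translate $y$ to the origin, which replaces $\theta_0$ by some $\theta_\e\in Y$. Multiply $\rho$ and $\varphi$ by constants so that $\rho(0)=1$ and $\int_{B(0,1)}|\varphi|^2dx=1$. This affects neither $\hat\nabla$ nor \eqref{select}, and the right side of \eqref{select} is now bounded.

Along a sequence $\e\to0$, the points $\theta_\e$ converge in $Y$ and the functions $\rho$ converge in $C^\infty_{\rm loc}$. By \eqref{select} we may assume that the spinors converge weakly in $H^1_{\rm loc}$ and strongly in $L^2_{\rm loc}$. Their limit is nonzero and parallel, so it has constant length. By Fatou's lemma the limit function satisfies $\int(1+|x|)^{-n-1}\rho^{n-2}dx<\infty$. Since $\nabla\log\rho$ is bounded, $\rho^{n-2}\le C(1+|x|)^{n+1}$.
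\end{proof}

The metric just found is not yet known to be complete. We show that it is flat by means of the relation between curvature and the first Pontryagin form, which is familiar from compact manifolds with special holonomy \cite{Jo}.

\begin{lem}\label{l:flat}
The metric $\hat g=\rho^2g_\theta$ of Lemma \ref{l:spinor} is flat.
\end{lem}

\begin{proof}
Let $\varphi$ be parallel with $|\varphi|=1$. Let $\Omega_{ij}$ be the curvature $2$-forms of $\hat g$ in the frame $E_i$, and let $\gamma(\beta)$ denote Clifford multiplication by a form $\beta$. Since $\varphi$ is parallel, $\gamma(\Omega_{ij})\varphi=0$. Every $2$-form satisfies $\gamma(\Omega)^2=-|\Omega|^2+\gamma(\Omega\wedge\Omega)$. Therefore
\begin{equation}\label{pont}
\sum_{i<j}|\Omega_{ij}|^2_{\hat g}=\langle\gamma(P)\varphi,\varphi\rangle,\qquad P=\sum_{i<j}\Omega_{ij}\wedge\Omega_{ij},
\end{equation}
and it suffices to show that $P=0$. This is clear for $n=3$, so let $n\ge4$.

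Define an $(n-4)$-form $\Psi$ by requiring $\beta\wedge\Psi=\langle\gamma(\beta)\varphi,\varphi\rangle\,dv_{\hat g}$ for all $4$-forms $\beta$. It is $\hat g$-parallel. Hence it is closed, and its Euclidean norm is at most $C\rho^{n-4}$.

The form $P$ is a constant multiple of the first Pontryagin form, which is conformally invariant \cite{CS}. Thus $P=dT$, where $T$ is a multiple of the Chern--Simons form ${\rm tr}(\omega\wedge d\omega+\frac23\omega\wedge\omega\wedge\omega)$, and $\omega$ is the connection matrix of $g_\theta$ in the frame $g_\theta^{-1/2}e_i$. In particular $T$ is bounded. The left side of \eqref{pont} controls the Weyl tensor of $\hat g$. If $W$ is the Weyl tensor of $g_\theta$, we obtain
\[
\rho^{n-4}|W|^2\,dx\le C\,d(T\wedge\Psi).
\]
Multiply by $\eta=\exp(-\delta\sqrt{1+|x|^2})$, $0<\delta\le1$, and integrate by parts. The polynomial growth of $\rho$ justifies this and gives
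\begin{equation}\label{weyl}
\int\eta\rho^{n-4}|W|^2dx\le C\delta\int\eta\rho^{n-4}dx<\infty .
\end{equation}

Suppose that $W\not\equiv0$. Since $Y$ is compact and minimal, there are $R,a>0$ such that $\int_{B(y,R)}|W|^2dx\ge a$ for all $y\in\R^n$. On each such ball $\eta\rho^{n-4}$ varies by a bounded factor, independent of $y$ and $\delta$. Integrating in $y$, we find that the left side of \eqref{weyl} is at least $a'\int\eta\rho^{n-4}dx$, with $a'>0$ independent of $\delta$. This contradicts \eqref{weyl} for small $\delta$.

Hence $W\equiv0$. The metric $g_\theta$ is then locally conformally flat, and $P=0$ by conformal invariance.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:flat}]
Lemmas \ref{l:spinor} and \ref{l:flat} give $\rho_\theta$, with the stated bounds, for one $\theta\in Y$. The orbit of this point is dense in $Y$. Translating, normalizing and passing to limits, we obtain $\rho_\theta$ for every $\theta\in Y$.

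Any flat metric conformal to $g_\theta$ has an orientation preserving developing map $f:\R^n\to\R^n$. This is a local diffeomorphism of bounded distortion, hence a diffeomorphism onto $\R^n$ by Theorem \ref{a:qc}(i). Two such maps differ by a conformal diffeomorphism of $\R^n$, that is, by a similarity. This proves uniqueness.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t2}]
If (i) fails, then (ii) holds by Proposition \ref{p:flat}. The two statements exclude each other by Lemma \ref{l:inc}.
\end{proof}

\section{Continuity of the flat solution}

From now on $X=\T^N$ and $g_\theta(x)=g(\theta+Ax)$, as in Theorem \ref{t3}. The only minimal set is $\T^N$. Proposition \ref{p:flat} determines the flat metric of each leaf only up to a constant, and these constants must be chosen coherently. We write $\|\cdot\|_*$ for the seminorm of ${\rm BMO}(\R^n)$.

\begin{pro}\label{p:cont}
If $(P_{-1})$ has no solution, there is a H\"older continuous $w\in C^\infty_\ell(\T^N)$ such that $e^{2w}g$ is flat.
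\end{pro}

\begin{proof}
Let $\rho_\theta$ and $f_\theta$ be given by Proposition \ref{p:flat}. The maps $f_\theta$ are uniformly quasiconformal, and their Jacobians satisfy
\[
\log J_{f_\theta}=n\log\rho_\theta+\tfrac12\log\det g_\theta .
\]
For $h\in\R^N$ we have $|g_{\theta+h}-g_\theta|\le C|h|$ on $\R^n$. So $F=f_{\theta+h}\circ f_\theta^{-1}$ is $(1+C|h|)$-quasiconformal, and
\[
(\log J_F)\circ f_\theta=n(\log\rho_{\theta+h}-\log\rho_\theta)+O(|h|).
\]
By Theorem \ref{a:qc}(ii) and Lemma \ref{a:bmo}, there is $\sigma\in(0,1)$ such that
\begin{equation}\label{bmo}
\|\log\rho_\theta\|_*\le C,\qquad\|\log\rho_{\theta+h}-\log\rho_\theta\|_*\le C|h|^\sigma
\end{equation}
for all $\theta$ and $h$.

By uniqueness and the derivative bounds, $\theta\mapsto\rho_\theta$ is continuous in $C^\infty_{\rm loc}$. Uniqueness also gives $\rho_{\theta+Ay}(x)=\rho_\theta(x+y)/\rho_\theta(y)$. Hence $\alpha(\theta)=\nabla\log\rho_\theta(0)$ is of class $C^\infty_\ell$, and
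\[
\nabla\log\rho_\theta(x)=\alpha(\theta+Ax).
\]
Since $\alpha$ is curl free along the leaves, its Fourier coefficients satisfy $\hat\alpha(k)\wedge A^Tk=0$. Since the leaves are dense, $A^Tk\ne0$ for $k\in\mathbb Z^N\setminus\{0\}$. Let $K_j$ be the Fej\'er kernels of $\T^N$. It follows that
\[
K_j*\alpha=\hat\alpha(0)+A^T\nabla w_j
\]
for real trigonometric polynomials $w_j$ of mean zero. Integration along the leaf gives
\begin{equation}\label{fejer}
\hat\alpha(0)\cdot x+w_j(\theta+Ax)-w_j(\theta)=\int_{\T^N}K_j(\tau)\log\rho_{\theta-\tau}(x)\,d\tau .
\end{equation}
As $K_j$ is a probability density, the right side has BMO seminorm at most $C$. A nonzero linear function is not in BMO, so $\hat\alpha(0)=0$. From \eqref{bmo} and \eqref{fejer} we now get
\[
\|w_j(\theta+A\,\cdot)\|_*\le C,\qquad\|w_j(\theta+h+A\,\cdot)-w_j(\theta+A\,\cdot)\|_*\le C|h|^\sigma .
\]

Apply the John--Nirenberg inequality $|B|^{-1}\int_B|v-v_B|^q\le C(q)\|v\|_*^q$ to these two functions on $B=B(0,R)$, and let $R\to\infty$. Averages of a continuous function over large balls of a leaf converge to its integral over $\T^N$. We obtain, for every $q<\infty$,
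\[
\|w_j\|_{L^q(\T^N)}\le C(q),\qquad\|w_j(\cdot+h)-w_j\|_{L^q(\T^N)}\le C(q)|h|^\sigma .
\]
The exponent $\sigma$ does not depend on $q$, so we may take $q>N/\sigma$. By the embedding $B^\sigma_{q,\infty}(\T^N)\subset C^{\sigma-N/q}(\T^N)$, a subsequence of $w_j$ converges uniformly to a H\"older continuous function $w$. In the limit, \eqref{fejer} becomes
\[
w(\theta+Ax)-w(\theta)=\log\rho_\theta(x).
\]
Thus $w\in C^\infty_\ell$ and $e^{2w}g$ is flat.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t3}]
By Proposition \ref{p:cont}, either $(P_{-1})$ has a solution, or $u=e^{(n-2)w/2}$ solves $(P_0)$ and gives a flat metric. Only one value of $\kappa$ can occur. For $\kappa=-1$, uniqueness is part of Theorem \ref{t1}. For $\kappa=0$, the quotient of a second solution by $u$ is leafwise harmonic for the flat metric and attains its maximum. It is therefore constant on a dense leaf, and so on $\T^N$.

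It remains to show that a solution $u$ of $(P_{-1})$ is smooth on $\T^N$. Fix $\theta$ and put $v_0(x)=u(\theta+Ax)$. Near $(0,v_0)$, the map
\[
(h,v)\longmapsto L_{g_{\theta+h}}v+v^p
\]
is smooth from $\R^N\times C^{2,1/2}_b(\R^n)$ to $C^{0,1/2}_b(\R^n)$. By \eqref{cov}, its derivative in $v$ at that point sends $v_0z$ to $v_0^p(-\Delta_{\tilde g}+p-1)z$, where $\tilde g=v_0^{4/(n-2)}g_\theta$. This is an isomorphism, by the maximum principle and Schauder estimates. The Implicit Function Theorem gives solutions $v_h$, bounded below and depending smoothly on small $h$. By Lemma \ref{l:schwarz}, $v_h(x)=u(\theta+h+Ax)$. Hence $u(\theta+h)=v_h(0)$ is smooth in $h$.
\end{proof}

\appendix
\section*{Appendix}
\setcounter{section}{1}
\setcounter{equation}{0}
\setcounter{thm}{0}

We state here the known results used above and prove two auxiliary lemmas.

The first result is a form of Reeb stability. It holds because loops in $M_x$ have trivial holonomy; see \cite[Chapter 11]{CaC} and \cite{AS}.

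\begin{lem}\label{a:lift}
Let $x_i\to x$ in $X$, and let $o\in M_x$ lie over $x$. For large $i$ there are local diffeomorphisms $j_i$, from open sets exhausting $M_x$ into the leaves through $x_i$, such that $j_i(o)=x_i$ and $j_i^*g\to g$ in $C^\infty_{\rm loc}(M_x)$.
\end{lem}

The second is the maximum principle of Omori and Yau \cite{Y2}.

\begin{thm}\label{a:OY}
Let $w$ be a bounded $C^2$ function on a complete manifold with Ricci curvature bounded below. There are points $y_k$ with $w(y_k)\to\sup w$ and $\limsup\Delta w(y_k)\le0$.
\end{thm}

The next statement goes back to Gromov and Lawson \cite{GL}. We include a short proof based on Witten's deformation \cite{Wi}, in the notation of section 3.

\begin{lem}\label{a:dirac}
Let $\hat g$ be a metric on $\R^n$ which is uniformly equivalent to the Euclidean one and has bounded derivatives. Then the infimum of $\|D\varphi\|_{L^2}/\|\varphi\|_{L^2}$ over nonzero $\varphi\in H^1$ is $0$.
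\end{lem}

\begin{proof}
In this proof the constants depend on $\hat g$. The symmetric operators $\bar\gamma_i=e_i\wedge{}+\iota_{e_i}$ anticommute with all $\gamma_j$, and $\bar\gamma_i\bar\gamma_j+\bar\gamma_j\bar\gamma_i=2\delta_{ij}$. For $\lambda>0$ let $B=D+\lambda\sum_ix^i\bar\gamma_i$. Then
\[
B^2=D^2+\lambda^2|x|^2+\lambda\sum_{i,j}(E_jx^i)\gamma_j\bar\gamma_i .
\]
On $\mathcal H=\{\varphi\in H^1:|x|\varphi\in L^2\}$ this gives
\begin{equation}\label{callias}
\|B\varphi\|^2\ge\|D\varphi\|^2+\lambda^2\||x|\varphi\|^2-C\lambda\|\varphi\|^2 .
\end{equation}
With the Lichnerowicz formula we get $\|\varphi\|_{\mathcal H}\le C(\lambda)(\|B\varphi\|+\|\varphi\|)$. Since $\mathcal H$ embeds compactly in $L^2$, the operator $B$ from even forms in $\mathcal H$ to odd forms in $L^2$ is semi-Fredholm. The same holds along the segment from $\hat g$ to the Euclidean metric, and $B$ varies continuously in norm. So its index does not change.

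For the Euclidean metric, $B^2=-\Delta+\lambda^2|x|^2+\lambda(2d-n)$ on forms of degree $d$. Its kernel is spanned by the $0$-form $e^{-\lambda|x|^2/2}$, and the index is $1$. Hence for $\hat g$ there is $\varphi\neq0$ with $B\varphi=0$. By \eqref{callias}, $\|D\varphi\|^2\le C\lambda\|\varphi\|^2$, and $\lambda$ is arbitrary.
\end{proof}

We say that a smooth map $f$ has distortion at most $K$ if $|Df|^n\le KJ_f$ in the operator norm. A diffeomorphism with this property is $K$-quasiconformal.

\begin{thm}\label{a:qc}
Let $n\ge3$.
\begin{itemize}
\item[\rm(i)] {\rm(Zorich \cite{Zo})} A local diffeomorphism $\R^n\to\R^n$ of bounded distortion is bijective.
\item[\rm(ii)] {\rm(Reimann \cite{Re})} If $f:\R^n\to\R^n$ is $K$-quasiconformal, then $\|\log J_f\|_*\le C(n,K)$, and $\|v\circ f\|_*\le C(n,K)\|v\|_*$ for all $v$.
\item[\rm(iii)] {\rm(see \cite{Va})} The $K$-quasiconformal maps of $\R^n$ fixing $0$ and $e_1$ extend to maps of $S^n=\R^n\cup\{\infty\}$ which fix $\infty$ and are uniformly H\"older continuous.
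\item[\rm(iv)] {\rm(Guerra--Lamy--Zemas \cite{GLZ})} For every $F\in W^{1,n}(S^n,S^n)$ of degree one there is a M\"obius map $\phi$ such that, in the Hilbert--Schmidt norm,
\[
\int_{S^n}|\nabla F-\nabla\phi|^n\le C(n)\int_{S^n}\Big[\big(|\nabla F|^2/n\big)^{n/2}-1\Big].
\]
\end{itemize}
\end{thm}

The last lemma belongs to Reshetnyak's stability theory for Liouville's theorem \cite{Rs}. We derive the form we need from the statements above.

\begin{lem}\label{a:bmo}
There are $C,\sigma>0$, depending only on $n$, such that $\|\log J_F\|_*\le C\e^\sigma$ for every $(1+\e)$-quasiconformal map $F:\R^n\to\R^n$ with $0<\e\le1$.
\end{lem}

\begin{proof}
By Theorem \ref{a:qc}(ii) we may take $\e$ small. Composing with similarities on both sides, it suffices to bound the mean oscillation on the unit ball $B$ when $F$ fixes $0$ and $e_1$.

Regard $F$ as a map of $S^n\subset\R^{n+1}$. It has degree one and $(|\nabla F|^2/n)^{n/2}\le(1+\e)J_F$. By (iv), $\int|\nabla F-\nabla\phi|^n\le C\e$ for some M\"obius map $\phi$. For a spherical cap $Q$ we have $\int_Q|\nabla F|^n\le C|F(Q)|$, which by (iii) is uniformly small when $Q$ is small. A divergent sequence of M\"obius maps concentrates its energy in small caps. Hence, for small $\e$, $\phi$ lies in a fixed compact set.

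By the Poincar\'e inequality, $\|F-\phi-b\|_{L^n}\le C\e^{1/n}$ for some $b\in\R^{n+1}$. Interpolation with the uniform H\"older bound gives $\|F-\phi-b\|_\infty\le C\e^\beta$ for some $\beta\in(0,1/n]$. Evaluating at a point where $\phi=b/|b|$, we find $|b|\le C\e^\beta$. In particular $\phi$ moves $\infty$ by at most $C\e^\beta$. After composing $\phi$ with a rotation of that size, we may assume that it is a similarity of $\R^n$. In Euclidean coordinates we then have
\[
\|DF-D\phi\|_{L^n(B)}\le C\e^\beta,
\]
where $D\phi$ is a constant matrix in a compact set of invertible matrices.

It follows that $v=\log J_F-\log|J_\phi|$ satisfies $|v|\le C\e^{\beta/2}$ outside a subset of $B$ of measure at most $C\e^{\beta/2}$. Together with (ii) and the John--Nirenberg inequality, this gives $\|v\|_{L^2(B)}\le C$. By the Cauchy--Schwarz inequality, $\int_B|v|\le C\e^{\beta/4}$.
\end{proof}

\end{document}
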